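\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Liouville theorem for nonlinear nonlocal diffusion]
{The Liouville theorem for ancient solutions of nonlinear nonlocal
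diffusion equations. Arbitrary symmetric L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the bounded ancient solutions of
$\partial_tu=\Lv[\varphi(u)]$, where $\Lv$ generates an arbitrary symmetric
pure jump L\'evy process and $\varphi$ is a $C^2$ function with $\varphi'>0$
which is not affine on any interval. Every such solution is independent of
time and periodic with respect to the group generated by the support of the
L\'evy measure. Hence the nonlinear parabolic Liouville theorem holds exactly
when this group is dense. No moment, lower bound or regularity is required of
the measure. The result is false without symmetry. It is also false for the
linear equation $\partial_tv=a(t,x)\Lv[v]$ with $a$ measurable and bounded
between two positive constants, so it cannot be reached through a linear
regularity theory. The proof combines stochastic characteristics, entropy
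inequalities and Fisher information.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bounded solution of the heat equation which has existed since $t=-\infty$ is
constant. We study this form of the Liouville theorem for the nonlinear equation
\begin{equation}\label{eq}
\partial_tu=\Lv[\varphi(u)]\quad\text{in }(-\infty,0)\times\R^d,
\end{equation}
where $\varphi$ is increasing and, for a symmetric L\'evy measure $\mu$,
\[
\Lv[f](x):=\textup{P.V.}\int_{\R^d\setminus\{0\}}\big(f(x+z)-f(x)\big)\dd\mu(z).
\]
This is the nonlocal filtration, or porous medium type, equation. Its
well-posedness for arbitrary $\mu$ was developed in \cite{DEJ}, where a linear
Liouville theorem is a key step towards uniqueness. Allowing every $\mu$ puts
fractional diffusions, convolution models and monotone difference schemes in a
single framework.

The linear stationary problem is completely understood. Alibaud, del Teso, Endal
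and Jakobsen \cite{ADEJ18} showed that the bounded solutions of $\Lv[f]=0$ are
the functions which are periodic with respect to the group generated by
$\supp(\mu)$. For probability measures this goes back to Choquet and Deny
\cite{CD}. Later work treats nonsymmetric operators \cite{ADEJ20,BS}, unbounded
solutions \cite{BS,GK}, and some Lie groups \cite{KL}. All these results are
linear.

For \eqref{eq}, the only route to a Liouville theorem that we know of is to
rescale an oscillation estimate. Such estimates are available for kernels
comparable to that of a fractional Laplacian, including for degenerate
$\varphi$ (cf.\ \cite{AC,PQR,KLP,Li}). They use a scaling that a general $\mu$
does not have. The linear arguments do not adapt either. One cannot mollify a
solution of \eqref{eq}, and the difference of two translates solves an equation
without a maximum principle. One may regard $v=\varphi(u)$ as a solution of
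$\partial_tv=a(t,x)\Lv[v]$, but we will see that the Liouville theorem is
\emph{false} for that equation (cf.\ Proposition \ref{prop:counter}).

Our main result is that the classification of \cite{ADEJ18} nevertheless holds
for \eqref{eq} and for \emph{every} symmetric L\'evy measure (cf.\ Theorem
\ref{thm:main}). Bounded ancient solutions are stationary and periodic. This
gives a complete characterization of the operators satisfying the nonlinear
parabolic Liouville theorem (cf.\ Corollary \ref{cor:liouville}). We assume that
$\varphi'>0$ on the closed range of $u$ and that $\varphi$ has no affine piece.
Degenerate problems, such as the porous medium equation with vacuum, are not
covered.

The proof goes as follows. We follow $\varphi(u)$ backwards in time along a
L\'evy path run with a clock that depends on $u$. This produces martingales, and
entropy inequalities put their limits in order. Far along the path, a
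nonstationary solution must therefore connect two different states, like a
shock. The jump of $u$ between these states equals $\Lv[\Theta]$, where $\Theta$
is a time integral of $\varphi(u)$. Since \eqref{eq} commutes with translations,
the contribution of the jumps of bounded size to $\Lv[\Theta]$ is again a
martingale, up to a quadratic error. At very large scales these jumps act as a
finite dimensional Laplacian. A nonzero contribution would then make $\Theta$
grow quadratically in space, and this is incompatible with the trivial bound on
$\Theta$.

Several ingredients are borrowed. Characteristics and entropy inequalities come
from scalar conservation laws \cite{Kru,Daf}, and our order relation is a form
of Oleinik's entropy condition. Second differences of a potential are the basic
objects of the Evans--Krylov theory (cf.\ \cite{CS}). Entropy growth is a known
tool for Liouville theorems \cite{BDKY}, and its link with Fisher information
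and the central limit theorem is that of \cite{Bar}.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:main} contains the
assumptions, results and examples. Characteristics are studied in Section
\ref{sec:char} and jumps of bounded size in Section \ref{sec:jumps}. The main
results are proved in Section \ref{sec:proof}. A regularity lemma and the
counterexamples are left to the appendices.

\subsubsection*{General notation}
We write $D_zf(x):=f(x+z)-f(x)$ and $\Gamma[f]:=\int(D_zf)^2\dd\mu(z)$. For an
annulus $A=\{1/n<|z|<n\}$ we set $\Lv_A[f]:=\int_AD_zf\dd\mu(z)$. A superscript
$\delta$, as in $f^\delta$, denotes standard mollification in $x$. The closure
of the subgroup of $\R^d$ generated by $\supp(\mu)$ is denoted by $G$. A
function $f$ is \emph{$G$-periodic} if $D_gf=0$ a.e.\ for each $g\in G$.

\section{Assumptions, main results and examples}\label{sec:main}

Let $J\subseteq\R$ be an open interval. We assume that
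\begin{gather}
\mu\geq0\text{ is a symmetric Radon measure on }\R^d\setminus\{0\},\quad
\int(|z|^2\wedge1)\dd\mu<\infty,\tag{A$_\mu$}\label{Amu}\\
\varphi\in C^2(J),\quad\varphi'>0,\quad
\varphi\text{ is not affine on any nontrivial interval.}
\tag{A$_\varphi$}\label{Aphi}
\end{gather}

\begin{definition}
A \emph{bounded ancient solution} of \eqref{eq} is a measurable function $u$,
with values in a compact subset of $J$, such that
\[
\int_{-\infty}^0\int_{\R^d}\big(u\,\partial_t\psi+\varphi(u)\Lv[\psi]\big)
\dd x\dd t=0\quad\forall\psi\in C_c^\infty((-\infty,0)\times\R^d).
\]
\end{definition}

We will use the following linear result.

\begin{theorem}[{\cite[Section 4]{ADEJ18}}]\label{thm:linear}
Assume \eqref{Amu}. A function $f\in L^\infty(\R^d)$ solves $\Lv[f]=0$ in
$\mathcal D'(\R^d)$ if and only if it is $G$-periodic. Moreover, $G\neq\R^d$ if
and only if $\supp(\mu)\subseteq H+c\Z$ for some $c\in\R^d$ and some vector
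space $H$ of dimension $d-1$.
\end{theorem}

Here is our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{Amu} and \eqref{Aphi}. The bounded ancient solutions of \eqref{eq}
are exactly the functions $u(t,x)=u_0(x)$ a.e., where $u_0$ is $G$-periodic and
takes values in a compact subset of $J$.
\end{theorem}

\begin{corollary}\label{cor:liouville}
Under \eqref{Amu} and \eqref{Aphi}, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item Every bounded ancient solution of \eqref{eq} is constant.
\item The group generated by $\supp(\mu)$ is dense in $\R^d$.
\item No set $H+c\Z$ as in Theorem \ref{thm:linear} contains $\supp(\mu)$.
\end{enumerate}
\end{corollary}

For lattice equations we deduce that all bounded solutions flatten out,
uniformly with respect to the data.

\begin{corollary}\label{cor:lattice}
Assume \eqref{Amu}, \eqref{Aphi} and $G=\Z^d$. Let $K\subset J$ be compact and
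$y\in\Z^d$. Then $\sup|u(t,x+y)-u(t,x)|\to0$ as $t\to+\infty$, where the
supremum is over all $x\in\Z^d$ and all solutions $u:(0,\infty)\times\Z^d\to K$
of $\partial_tu=\Lv[\varphi(u)]$.
\end{corollary}

\begin{example}
Assumption \eqref{Aphi} holds for every nonaffine real analytic $\varphi$ with
$\varphi'>0$. This includes $u^m$ on $J=(0,\infty)$ for $0<m\neq1$, and $u+u^3$
on $\R$. Corollary \ref{cor:liouville}(b) holds for symmetric stable operators
whose spectral measure spans $\R^d$, for the spherical mean value operator if
$d\geq2$, and, if $d=1$, for Cantor measures and for
$\sum_\pm(\delta_{\pm1}+\delta_{\pm\pi})$. It still holds after adding any other
symmetric L\'evy measure, however heavy its tails.
\end{example}

The next result shows that both the symmetry and the precise form of \eqref{eq}
are needed. It is proved in Appendix \ref{app:counter}.

\begin{proposition}\label{prop:counter}
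\begin{enumerate}[\rm(a)]
\item For $d=1$, $\mu=\delta_1$ and $\varphi(u)=e^u-1$, equation \eqref{eq} has
a bounded solution which depends on time.
\item Let $\mu=\sum_{j\geq1}\frac1{2j^2}(\delta_{2^{j-1}}+\delta_{-2^{j-1}})$,
so that $G=\Z$. There is a measurable coefficient $a$, taking two positive
values, such that $\partial_tv=a(t,x)\Lv[v]$ has a bounded nonconstant solution
on $(-\infty,0)\times\Z$.
\end{enumerate}
\end{proposition}

\section{Characteristics and the order of their limits}\label{sec:char}

Fix a bounded ancient solution $u$. We reverse time and set
$w(r,x):=\varphi(u(-r,x))$ and $\beta:=\varphi^{-1}$, so that
\[
\partial_r\beta(w)+\Lv[w]=0\quad\text{in }\mathcal D'((0,\infty)\times\R^d).
\]
Choose $m<M$ in $\varphi(J)$ and $\Lambda\geq1$ such that $m\leq w\leq M$, and
such that $\Lambda^{-1}\leq\beta'\leq\Lambda$ and $|\beta''|\leq\Lambda$ on
$[m,M]$. \emph{The letter $C$ denotes constants depending only on
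$d,\Lambda,m,M$.}

\subsection{Time regularity and entropy inequalities}

The next lemma is proved in Appendix \ref{app:energy}.

\begin{lemma}\label{lem:energy}
There are $c>0$ and a positive function $\rho\in C_b^2\cap L^1(\R^d)$ with
$|\Lv[\rho]|\leq c\rho$, such that
$\int_I\int_{\R^d}|\partial_rw|^2\rho\dd x\dd r<\infty$ for each compact
interval $I\subset(0,\infty)$.
\end{lemma}

After a change on a null set, we may thus assume that $w$ is Borel and that
$w(\cdot,x)\in H^1_{\rm loc}(0,\infty)$ is continuous for every $x$. For
$0<r_1\leq r_2$ put
\[
\Theta(r_1,r_2,x):=\int_{r_1}^{r_2}w(r,x)\dd r.
\]
Then, in $\mathcal D'(\R^d)$,
\begin{equation}\label{theta}
\Lv[\Theta(r_1,r_2,\cdot)]=\beta(w(r_1,\cdot))-\beta(w(r_2,\cdot)).
\end{equation}
Let $\eta\in C^2([m,M])$ satisfy $\eta''\geq2\theta\geq0$, and let
$\zeta'=\eta'\beta'$. We have the pointwise inequality
$\Lv[\eta(w^\delta)]\geq\eta'(w^\delta)\Lv[w^\delta]+\theta\Gamma[w^\delta]$,
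and $\Lv[w^\delta]\to\Lv[w]=-\beta'(w)\partial_rw$ in $L^2_{\rm loc}$. By
Fatou's lemma, in $\mathcal D'(\R^d)$,
\begin{equation}\label{kato}
\Lv\Big[\int_{r_1}^{r_2}\eta(w)\dd r\Big]\geq
\zeta(w(r_1,\cdot))-\zeta(w(r_2,\cdot))+\theta\int_{r_1}^{r_2}\Gamma[w]\dd r.
\end{equation}

\subsection{Stochastic characteristics}

Let $(X_s)_{s\geq0}$ be a L\'evy process with generator $\Lv$ and natural
filtration $(\F_s)$ (cf.\ \cite{Sat}). We always take an \emph{admissible}
initial law, meaning one with a bounded and compactly supported density. Since
$\Lv$ is symmetric and $\Lv[\rho]\leq c\rho$, the density of $X_s$ is bounded by
a multiple of $e^{cs}\rho$.

The \emph{characteristic} issued from $(r,s_0)$ is the largest solution of
\[
\sigma'_s=\beta'(w(\sigma_s,X_s))\quad\text{for a.e.\ }s>s_0,
\qquad\sigma_{s_0}=r.
\]
The right-hand side is bounded and continuous in $\sigma$. Replacing it by its
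$n$-Lipschitz sup-convolution in $\sigma$ gives solutions which decrease to the
largest one as $n\to\infty$. So $\sigma$ exists and is adapted. By maximality,
two characteristics which are ordered at some time stay so afterwards.

\begin{lemma}\label{lem:ito}
\begin{enumerate}[\rm(a)]
\item If $\sigma$ is issued from $(r,s_0)$, then $w(\sigma_s,X_s)$ is a bounded
martingale for $s\geq s_0$. Its $L^2$ limit $\ell(r,s_0)$ satisfies
\[
\E\int_{s_0}^\infty\Gamma[w](\sigma_s,X_s)\dd s
\leq\E\big(\ell(r,s_0)-w(r,X_{s_0})\big)^2.
\]
\item Let $\eta,\theta,\zeta$ be as in \eqref{kato}. Let each of $\tau^1,\tau^2$
be a characteristic or a positive constant, and let $E\in\F_{s_1}$ be an event
on which $\tau^1\leq\tau^2$ throughout $[s_1,s_2]$. Then
$I_s:=\int_{\tau^1_s}^{\tau^2_s}\eta(w(r,X_s))\dd r$ satisfies
\[
\E\,\one_E(I_{s_2}-I_{s_1})\geq\E\,\one_E\int_{s_1}^{s_2}
\Big(\big[\tau'\eta(w)-\zeta(w)\big]_{\tau^1}^{\tau^2}
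+\theta\int_{\tau^1_s}^{\tau^2_s}\Gamma[w](r,X_s)\dd r\Big)\dd s,
\]
where $w$ in the bracket is evaluated at $(\tau_s,X_s)$.
\item Let $\sigma^1\leq\sigma^2$ be issued from $(r_1,0)$ and $(r_2,0)$, and let
$A$ be an annulus. Then
\begin{equation}\label{Y}
Y_s:=\Lv_A[\Theta(\sigma^1_s,\sigma^2_s,\cdot)](X_s)
\end{equation}
is the sum of a martingale and a process with total variation at most
$\Lambda\sum_{i=1,2}\int_0^\infty\Gamma[w](\sigma^i_s,X_s)\dd s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a Borel function $F(r,x)$ \emph{regular} if it is continuous in $r$ and
bounded on $I\times\R^d$ for each compact $I\subset(0,\infty)$. By Lebesgue's
differentiation theorem for $C(I)$-valued functions,
$F^\delta(\cdot,x)\to F(\cdot,x)$ uniformly on $I$ for a.e.\ $x$. As $X_s$ has a
density, $F^\delta(\tau,X_s)\to F(\tau,X_s)$ a.s.\ for any random $\tau>0$. If
$F$ and $\partial_rF$ are regular and $\tau$ is as in (b), It\^o's formula shows
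that
\begin{equation}\label{ito}
F^\delta(\tau_s,X_s)-\int^s
\big(\tau'\partial_rF^\delta+\Lv[F^\delta]\big)(\tau_{s'},X_{s'})\dd s'
\quad\text{is a martingale.}
\end{equation}
The same holds for $(F^\delta)^2$.

(a) Let $W(r,x):=h^{-1}\Theta(r,r+h,x)$. By \eqref{theta}, $W$, $\partial_rW$
and $\Lv[W]$ are regular. By Taylor's formula,
$E_h:=\beta'(w)\partial_rW+\Lv[W]$ satisfies
\[
|E_h(r,x)|\leq\frac{\Lambda}{2h}\big(w(r+h,x)-w(r,x)\big)^2
\leq\frac\Lambda2\int_r^{r+h}|\partial_rw(r',x)|^2\dd r'.
\]
Let $\delta\to0$ in \eqref{ito}. Along $(\sigma_s,X_s)$, we find that
$W-\int E_h$ is a martingale and, by Fatou's lemma, that
$W^2-\int(2WE_h+\Gamma[W])$ is a submartingale. Lemma \ref{lem:energy} and
dominated convergence give $\E\int|E_h|\dd s\to0$ on bounded intervals as
$h\to0$. The claim follows, with another use of Fatou's lemma.

(b) Apply \eqref{ito} to $F=\int_1^r\eta(w)$ along $\tau^2$ and along $\tau^1$,
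and subtract. Then insert the mollification of \eqref{kato} and let
$\delta\to0$.

(c) Do the same with $F=\Lv_A[\int_1^rw]$, using \eqref{theta}. The drift of $Y$
is
\[
\big[\beta'(w)\Lv_A[w]-\Lv_A[\beta(w)]\big]_{\sigma^1}^{\sigma^2},
\]
and $|D_z\beta(w)-\beta'(w)D_zw|\leq\Lambda(D_zw)^2$.
\end{proof}

\subsection{An order on the limits}

For $a,b\in[m,M]$, write $a\preceq b$ if
\[
\int_a^b\beta''\eta\geq0\quad
\text{for all concave }\eta\in C^2([m,M])\text{ with }\eta\geq0.
\]
This relation is closed, reflexive and transitive. Every $C^2$ function is a
difference of two such $\eta$. So $a\preceq b\preceq a$ forces $\beta''=0$
between $a$ and $b$, and then $a=b$ by \eqref{Aphi}. By compactness it follows
that $\preceq$-monotone sequences converge, and that a sequence lying between
two sequences with a common limit has the same limit.

\begin{lemma}\label{lem:order}
Let $\sigma,\tilde\sigma$ be characteristics, defined at time $s_1$, with limits
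$\ell,\tilde\ell$. Then $\ell\preceq\tilde\ell$ a.s.\ on
$\{\sigma_{s_1}\leq\tilde\sigma_{s_1}\}$.
\end{lemma}

\begin{proof}
Let $\eta\geq0$ be concave and put $F:=\beta'\eta-\zeta$, so that
$F'=\beta''\eta$. Let $s_2\geq s_1$, and let $E\in\F_{s_2}$ be contained in
$\{\sigma_{s_1}\leq\tilde\sigma_{s_1}\}$. Lemma \ref{lem:ito}(b), applied to
$-\eta$ with $\theta=0$, gives
\[
0\leq\E\,\one_EI_T\leq\E\,\one_EI_{s_2}+\E\,\one_E\int_{s_2}^T
\big(F(w(\tilde\sigma_s,X_s))-F(w(\sigma_s,X_s))\big)\dd s.
\]
Divide by $T$ and let $T\to\infty$ to get
$\E\,\one_E(F(\tilde\ell)-F(\ell))\geq0$. Since $s_2$ and $E$ are arbitrary,
$F(\ell)\leq F(\tilde\ell)$ a.s.\ on the event in question. We conclude with a
countable dense family of functions $\eta$.
\end{proof}

We can now extract a shock from any nonstationary solution. Part (iii) below
says that there is almost no dissipation on either side of it.

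\begin{proposition}\label{prop:shock}
Suppose that $u$ is not independent of time. Then there is $\kappa>0$ with the
following property. For each $\eps\in(0,1)$ there are an admissible initial law
and numbers $0<r_1<r_2$ such that the characteristics $\sigma^i$ issued from
$(r_i,0)$ satisfy:
\begin{enumerate}[\rm(i)]
\item $\big|\E[\beta(w(r_1,X_0))-\beta(w(r_2,X_0))]\big|\geq\kappa$;
\item $\E\int_0^\infty\Gamma[w](\sigma^i_s,X_s)\dd s\leq C\eps$ for $i=1,2$;
\item for all $T\geq r_2$, with $R:=r_2+2\Lambda T$,
\[
\E\int_T^{2T}\Big(\int_{r_1}^{\sigma^1_s}+\int_{\sigma^2_s}^R\Big)
\Gamma[w](r,X_s)\dd r\dd s\leq C\eps T.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{1.} \textit{The two extreme states.}
Fix $r_1>0$ and an admissible law, and set $R_n:=r_1+2\Lambda n$. Recall that
$0<\sigma'\leq\Lambda$. By Lemma \ref{lem:order}, $\ell(r_1,n)$ decreases and
$\ell(R_n,n)$ increases for $\preceq$. Call their limits $\ell_-$ and $\ell_+$.
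A characteristic issued from $(r,s)$ with $r\geq r_1$ lies in $[r_1,R_n]$ at
time $n$ for all large $n$. Hence
\begin{equation}\label{sandwich}
\ell_-\preceq\ell(r,s)\preceq\ell_+\quad\text{a.s.}
\end{equation}
If $\ell_-=\ell_+$ a.s., then
$w(r,X_0)=\E[\ell(r,0)\,|\,\F_0]$ does not depend on $r\geq r_1$. We can
therefore choose $r_1$ and the law so that $\PP(\ell_-\neq\ell_+)>0$.

\medskip
\textbf{2.} \textit{Choice of the starting set.}
In $L^2$ we have $w(r_1,X_n)=\E[\ell(r_1,n)\,|\,\F_n]\to\ell_-$, and likewise
$w(R_n,X_n)\to\ell_+$. So there is $\kappa_0>0$ such that
$S_n:=\{x:|w(r_1,x)-w(R_n,x)|>\kappa_0\}$ satisfies
$\PP(X_n\in S_n)\geq\kappa_0$ for large $n$. Moreover $\E\Delta_n\to0$, where
\[
\Delta_n:=\sup_{\ell_-\preceq a\preceq\ell(r_1,n)}(a-w(r_1,X_n))^2
+\sup_{\ell(R_n,n)\preceq a\preceq\ell_+}(a-w(R_n,X_n))^2.
\]
Take $n$ large, with $\E\Delta_n\leq\kappa_0\eps$, and set $r_2:=R_n$. Split
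$S_n$ into countably many bounded Borel sets, on each of which
$w(r_1,\cdot)-w(r_2,\cdot)$ has a fixed sign and both $w(r_i,\cdot)$ oscillate
by at most $\sqrt\eps$. One of these sets, $B$, satisfies $\PP(X_n\in B)>0$ and
$\E[\Delta_n\,|\,X_n\in B]\leq\eps$.

Condition on $\{X_n\in B\}$ and take $n$ as the new origin of $s$. The new
initial law is admissible. Part (i) holds with $\kappa:=\kappa_0/\Lambda$, and
(ii) follows from Lemma \ref{lem:ito}(a).

\medskip
\textbf{3.} \textit{Proof of} (iii).
Let $c$ be a value of $w(r_1,\cdot)$ on $B$, and fix $r\geq r_1$ and $s\geq0$.
On $\{r\leq\sigma^1_s\}$, the limit $\ell(r,s)$ lies between $\ell_-$ and the
limit along $\sigma^1$, by \eqref{sandwich} and Lemma \ref{lem:order}. Since
$w(r,X_s)=\E[\ell(r,s)\,|\,\F_s]$, Jensen's inequality gives
\[
\E\big[(w(r,X_s)-c)^2;\,r\leq\sigma^1_s\big]\leq C\eps,
\qquad\E\big(w(\sigma^1_s,X_s)-c\big)^2\leq C\eps.
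\]
Apply Lemma \ref{lem:ito}(b) on $[T,2T]$ with $\tau^1=r_1$, $\tau^2=\sigma^1$,
$\eta(a)=(a-c)^2$, $\theta=1$ and $\zeta(c)=0$. Then $|\zeta|\leq\Lambda\eta$,
$I_T\geq0$ and $\E I_{2T}\leq C\eps T$, which bounds the first integral in
(iii). The second is treated in the same way, with $\tau^1=\sigma^2$,
$\tau^2=R$ and a value $c$ of $w(r_2,\cdot)$ on $B$.
\end{proof}

\section{The contribution of jumps of bounded size}\label{sec:jumps}

In this section we fix an annulus $A$ with $\mu(A)>0$, an admissible initial
law, and numbers $0<r_1<r_2$. Terms $o(\cdot)$ and $O(\cdot)$ may depend on all
of these, but the constants $C$ and $C_\chi$ do not.

Write $X=U+X'$, where $U$ is $X_0$ plus the sum of the jumps that lie in $A$.
Then $U$ is a compound Poisson process independent of $X'$. Let $P_h$ be its
semigroup, $\pi_h$ the law of $U_h-U_0$, and $p=p_s$ the density of $U_s$. Let
$k\leq d$ be the rank of $\int_Az\otimes z\dd\mu$, and choose a linear map
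$Q:\R^d\to\R^k$ with
\[
\int_AQz\otimes Qz\dd\mu(z)=\mathrm{Id}_k.
\]
For a function $\chi$ on $\R^k$ we put $\chi_s(x):=\chi(Qx/\sqrt s)$. We denote
by $\gamma$ the standard Gaussian density on $\R^k$, and set
$\nabla^\gamma\chi:=\gamma^{-1}\nabla(\gamma\chi)=\nabla\chi-y\chi$.

The symbol $\iint$ stands for integration over $\R^d\times A$ against
$\dd x\dd\mu(z)$. This measure is invariant under $(x,z)\mapsto(x+z,-z)$. In
particular,
\begin{equation}\label{ibp}
\int f\,\Lv_A[g]\dd x=-\frac12\iint D_zf\,D_zg
\quad\text{for }f\in L^1,\ g\in L^\infty.
\end{equation}
Finally $\hat f(x,z):=f(x)+f(x+z)$, and $0/0:=0$.

\subsection{Reminders on entropy and Fisher information}

The first lemma says that $p_s$ has asymptotically the same logarithmic
gradient as a Gaussian. It needs no assumption on the arithmetic of
$\supp(\mu)$.

\begin{lemma}\label{lem:score}
Let $\mathcal J(s):=\iint(D_z\sqrt{p_s})^2$. Then
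$\limsup_{T\to\infty}\int_T^{2T}\mathcal J\dd s\leq d$. Moreover, for
$\chi\in C_c^\infty(\R^k)$, the function
\[
e_\chi:=D_z(\chi_sp_s)-s^{-1/2}p_s\,Qz\cdot(\nabla^\gamma\chi)_s
\]
satisfies $\int_T^{2T}\iint e_\chi^2/\hat p_s\dd s\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $H(s):=-\int p_s\log p_s$, which is finite because $p_s$ is bounded with a
finite second moment. With $B(a,b):=a\log(a/b)-a+b\geq0$,
\[
H(s+h)-H(s)=\int\!\!\int B\big(p_s(x+z),P_hp_s(x)\big)\dd\pi_h(z)\dd x.
\]
We have $\pi_h\geq he^{-h\mu(A)}\mu|_A$ and
$B(a,b)+B(b,a)\geq4(\sqrt a-\sqrt b)^2$. So $H$ is nondecreasing, and
$H'\geq2\mathcal J$ a.e.\ by Fatou's lemma. Comparison with the Gaussian of the
same covariance gives $H(s)\leq\frac k2\log s+O(1)$ for $s\geq1$. Hence
\begin{equation}\label{fisher}
\int_1^S\mathcal J\dd s\leq\frac k4\log S+O(1),
\qquad\int_1^\infty\frac{\mathcal J}{s}\dd s<\infty.
\end{equation}

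Put $\omega:=D_z\sqrt p+\sqrt p\,Qz\cdot Qx/(2s)$. To expand its square, use
$2\sqrt p\,D_z\sqrt p=D_zp-(D_z\sqrt p)^2$ and the identities
\begin{gather*}
\int p|Qx|^2\dd x=ks+O(1),\qquad\iint D_zp\;Qz\cdot Qx=-k,\\
\iint(D_z\sqrt p)^2\,Qz\cdot Qx=-\frac12\iint(D_z\sqrt p)^2|Qz|^2.
\end{gather*}
The last one comes from the symmetry $(x,z)\mapsto(x+z,-z)$. We find
\[
\iint\omega^2=\mathcal J-\frac k{4s}+O\big(\mathcal J/s+s^{-2}\big).
\]
By \eqref{fisher}, $\int_1^\infty\iint\omega^2\dd s<\infty$. The first claim
follows since $\mathcal J\leq2\iint\omega^2+k/(2s)+O(s^{-2})$.

For the second, note that $e_\chi$ vanishes unless $y:=Qx/\sqrt s$ lies in a
fixed bounded set. On that set,
\[
D_zp=\big(2\sqrt p+D_z\sqrt p\big)D_z\sqrt p
=-s^{-1/2}p\,Qz\cdot y
+O\big(\sqrt{\hat p}\,|\omega|+s^{-1/2}\sqrt p\,|D_z\sqrt p|\big).
\]
Also $D_z\chi_s=s^{-1/2}Qz\cdot(\nabla\chi)_s+O(1/s)$. Therefore
$\iint e_\chi^2/\hat p=O(\iint\omega^2+\mathcal J/s+s^{-2})$, which is
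integrable at infinity.
\end{proof}

\subsection{Removing the random endpoints}

Let $\sigma^i$ be issued from $(r_i,0)$, let $T\geq r_2$, and let
$R:=r_2+2\Lambda T$. Thus $r_1\leq\sigma^1_s\leq\sigma^2_s\leq R\leq3\Lambda T$
for $s\leq2T$. We compare $\Theta(\sigma^1_s,\sigma^2_s,\cdot)$ with the
deterministic function
\[
\bar\Theta:=\Theta(r_1,R,\cdot),\qquad|\bar\Theta|\leq CT.
\]
Conditionally on the whole path of $X'$, define
\[
g_-(s,r,x):=\PP(\sigma^1_s>r\,|\,U_s=x,X'),\quad
g_+(s,r,x):=\PP(\sigma^2_s<r\,|\,U_s=x,X').
\]

\begin{lemma}\label{lem:cdf}
For every $r$, almost every path of $X'$, and $g=g_\pm$,
\[
\int_0^\infty\iint\min\{p_s(x),p_s(x+z)\}\,
\frac{(D_zg)^2}{\sqrt{\hat g}}\dd s\leq C.
\]
\end{lemma}

\begin{proof}
Fix $r$ and $X'$, and let $n_s:=p_s\,g(s,r,\cdot)$. The event
$\{\sigma^1_s>r\}$ increases with $s$ and is independent of the later increments
of $U$. So $n_{s+h}\geq P_hn_s$ if $g=g_-$. Similarly $n_{s+h}\leq P_hn_s$ if
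$g=g_+$.

Take $\Psi(a)=a^{3/2}-\frac32a$ in the first case and $\Psi(a)=a^{3/2}$ in the
second. On $[0,1]$ these functions are nonincreasing and nondecreasing
respectively, and both satisfy
\[
B(a,b):=\Psi(a)-\Psi(b)-\Psi'(b)(a-b)\geq\frac38\frac{(a-b)^2}{\sqrt{a+b}}.
\]
Let $N(s):=\int p_s\Psi(g)\dd x$ and $\tilde g:=P_hn_s/P_hp_s$. In both cases
\begin{align*}
N(s)-N(s+h)&\geq\int\big(P_h(p_s\Psi(g))-P_hp_s\,\Psi(\tilde g)\big)\dd x\\
&=\int\!\!\int p_s(x+z)\,B\big(g(x+z),\tilde g(x)\big)\dd\pi_h(z)\dd x.
\end{align*}
So $N$ is nonincreasing. As $h\to0$ we have $\tilde g\to g$ where $p_s>0$. By
Fatou's lemma, $-N'(s)$ is at least $\frac38$ times the $\iint$-integral in the
statement, for a.e.\ $s$. It remains to note that $|N|\leq1$.
\end{proof}

In the rest of the section, $w$ and $\bar\Theta$ are evaluated at $x+X'_s$
whenever they are integrated in $x$. For $g\in\{1,g_-,g_+\}$, put
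\[
\En(g):=\E\int_T^{2T}\!\int_{r_1}^R\iint p_s\,g\,(D_zw)^2\dd r\dd s.
\]
Lemma \ref{lem:ito}(b), with $\tau^1=r_1$, $\tau^2=R$ and $\eta(a)=a^2$, gives
\begin{equation}\label{total}
\En(g)\leq\En(1)\leq CT.
\end{equation}
Note also that $\En(g_-)+\En(g_+)$ is at most the left-hand side of Proposition
\ref{prop:shock}(iii). Define
\[
\mathcal K(\chi,g):=\frac1T\,\E\int_T^{2T}\!\int_{r_1}^R\!\int
\chi_s\,p_s\,g\,\Lv_A[w]\dd x\dd r\dd s.
\]
By the definitions of $g_\pm$ and of $Y$ in \eqref{Y},
\begin{equation}\label{split}
\frac1T\int_T^{2T}\E[\chi_s(U_s)Y_s]\dd s
=\mathcal K(\chi,1)-\mathcal K(\chi,g_-)-\mathcal K(\chi,g_+).
\end{equation}

\begin{lemma}\label{lem:cross}
Let $\chi$ be bounded and Lipschitz. There is $C_\chi$, depending only on
$\chi,d,\Lambda,m,M$, such that for all large $T$ and $g\in\{1,g_-,g_+\}$,
\[
|\mathcal K(\chi,g)|\leq C_\chi\big(\En(g)/T\big)^{1/4}.
\]
\end{lemma}

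\begin{proof}
We use \eqref{ibp} with $f=\chi_spg$. Among $x$ and $x+z$, let $x^*$ be the
point where $p$ is larger and $x_*$ the other one. Then
\[
|D_z(\chi_spg)|\leq\|\chi\|_\infty\,p(x_*)|D_zg|+g(x^*)|D_z(\chi_sp)|.
\]
Let $\langle\cdot\rangle$ denote $\E\int_T^{2T}\int_{r_1}^R\iint$. Both
$p(x_*)\hat g$ and $p(x^*)g(x^*)^2$ are at most $\widehat{pg}$, and
$\langle\widehat{pg}\,(D_zw)^2\rangle=2\En(g)$ by symmetry. Lemma \ref{lem:cdf}
and two uses of the Cauchy--Schwarz inequality give
\begin{align*}
\big\langle p(x_*)|D_zg||D_zw|\big\rangle
&\leq(CR)^{1/2}\big\langle p(x_*)\sqrt{\hat g}\,(D_zw)^2\big\rangle^{1/2}\\
&\leq CT^{1/2}\En(g)^{1/4}\En(1)^{1/4}.
\end{align*}
Next,
$|D_z(\chi_sp)|\leq2\|\chi\|_\infty\sqrt{p(x^*)}\,|D_z\sqrt p|
+p(x^*)\,\mathrm{Lip}(\chi)|Qz|/\sqrt s$.
Hence
\[
\iint\frac{(D_z(\chi_sp))^2}{p(x^*)}\leq C_\chi\Big(\mathcal J+\frac1s\Big).
\]
By Lemma \ref{lem:score}, for large $T$,
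\[
\big\langle g(x^*)|D_z(\chi_sp)||D_zw|\big\rangle
\leq C_\chi T^{1/2}\En(g)^{1/2}.
\]
Add the two bounds, divide by $T$ and use \eqref{total}.
\end{proof}

\subsection{The deterministic term}

\begin{lemma}\label{lem:macro}
If $\chi\in C_c^\infty(\R^k)$, then
$\limsup_{T\to\infty}|\mathcal K(\chi,1)|
\leq C\|\Delta(\gamma\chi)\|_{L^1(\R^k)}$.
\end{lemma}

\begin{proof}
Let $V:=\nabla^\gamma\chi$. By \eqref{ibp} and the definition of $e_\chi$,
\[
\int\chi_sp\,\Lv_A[\bar\Theta]\dd x
=-\frac1{2\sqrt s}\iint p\,Qz\cdot V_s\,D_z\bar\Theta
-\frac12\iint e_\chi D_z\bar\Theta.
\]
In the first term we move the difference operator off $\bar\Theta$, and apply
the definition of $e$ to the components $V^i$ of $V$:
\begin{align*}
-\iint p\,Qz\cdot V_s\,D_z\bar\Theta
&=\iint\bar\Theta\,Qz\cdot D_z(V_sp)\\
&=\frac1{\sqrt s}\int\bar\Theta\,(\mathcal N\chi)_s\,p\dd x
+\sum_i\iint\bar\Theta\,(Qz)_i\,e_{V^i}.
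\end{align*}
Here $\mathcal N\chi:=\gamma^{-1}\Delta(\gamma\chi)$.

Both error terms are $o(T)$ after applying $\E\int_T^{2T}\dd s$. For the one
with $e_\chi$, this follows from Lemma \ref{lem:score}, the Cauchy--Schwarz
inequality and
\[
\E\int_T^{2T}\iint\hat p\,(D_z\bar\Theta)^2\dd s\leq2R\,\En(1)\leq CT^2.
\]
The one with $e_{V^i}$ carries the factor $1/(2\sqrt s)$. It is handled in the
same way, using $|\bar\Theta|\leq CT$ and $\iint\hat p\,|Qz|^2=2k$. Thus
\[
|\mathcal K(\chi,1)|\leq\frac CT\int_T^{2T}
\E\big|\mathcal N\chi(QU_s/\sqrt s)\big|\dd s+o(1).
\]
By the central limit theorem, the expectation tends to
$\int|\mathcal N\chi|\gamma=\|\Delta(\gamma\chi)\|_{L^1}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:linear} applied to $\varphi(u_0)$, the stationary solutions
are exactly the $G$-periodic functions $u_0$. It remains to show that every
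bounded ancient solution is stationary. This is clear if $\mu=0$, so we assume
$\mu\neq0$.

\medskip
\textbf{1.} \textit{A uniform bound on $\Lv_A[\Theta]$.}
Take any $A$, $r_1<r_2$ and admissible law. By Lemma \ref{lem:ito}(a) and (c),
$|\E Y_s-\E Y_0|\leq C$ for all $s$. By \eqref{split} with $\chi=1$, Lemma
\ref{lem:cross} and \eqref{total}, the average of $\E Y_s$ over $[T,2T]$ is
bounded by $C$ for large $T$. So $|\E Y_0|\leq C$. The admissible law was
arbitrary and $\Lv_A[\Theta]$ is continuous in $(r_1,r_2)$. Therefore
\begin{equation}\label{bounded}
|\Lv_A[\Theta(r_1,r_2,\cdot)](x)|\leq C
\quad\text{for a.e.\ }x\text{ and all }0<r_1\leq r_2,
\end{equation}
with $C$ independent of $A$. In particular $|Y_s|\leq C$ a.s.\ for each $s$.
Lemma \ref{lem:ito}(c) then shows that $Y_s$ converges in $L^1$ to some
$Y_\infty$.

\medskip
\textbf{2.} \textit{The limit of $Y$ is small across a shock.}
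Suppose that $u$ is not stationary. Given $\eps$, take $\kappa$, the initial law
and $r_1,r_2$ from Proposition \ref{prop:shock}. Let $A$ be any annulus with
$\mu(A)>0$.

For each $k\leq d$, fix a probability density $\vartheta\in C_c^\infty(\R^k)$.
For $a\geq1$, define $\chi\in C_c^\infty(\R^k)$ by
$\gamma(y)\chi(y)=a^{-k}\vartheta(y/a)$. Then
\[
\int\chi\gamma=1,\qquad\|\Delta(\gamma\chi)\|_{L^1}\leq Ca^{-2}.
\]
For fixed $s_1$, the central limit theorem gives
$\E[\chi_s(U_s)\,|\,\F_{s_1}]\to1$ as $s\to\infty$. Since $Y_s\to Y_\infty$ in
$L^1$, it follows that $\E[\chi_s(U_s)Y_s]\to\E Y_\infty$.

Now let $T\to\infty$ in \eqref{split}. Lemma \ref{lem:macro} bounds the first
term. Lemma \ref{lem:cross} and Proposition \ref{prop:shock}(iii) bound the
other two. We obtain
\[
|\E Y_\infty|\leq Ca^{-2}+C_a\eps^{1/4},
\]
where $C_a$ depends only on $a,d,\Lambda,m,M$.

\medskip
\textbf{3.} \textit{Conclusion.}
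By Lemma \ref{lem:ito}(c) and Proposition \ref{prop:shock}(ii),
$|\E Y_0-\E Y_\infty|\leq C\eps$. Hence
\[
\big|\E\,\Lv_A[\Theta(r_1,r_2,\cdot)](X_0)\big|
\leq Ca^{-2}+C_a\eps^{1/4}+C\eps,
\]
uniformly in $A$. As $A$ increases to $\R^d\setminus\{0\}$, we have
$\Lv_A[\Theta]\to\Lv[\Theta]$ in $\mathcal D'(\R^d)$. By \eqref{bounded}, the
convergence is also weak-$*$ in $L^\infty(\R^d)$. From \eqref{theta} and
Proposition \ref{prop:shock}(i) we get
\[
\kappa\leq Ca^{-2}+C_a\eps^{1/4}+C\eps.
\]
The number $\kappa>0$ depends on neither $a$ nor $\eps$. Choosing first $a$
large and then $\eps$ small gives a contradiction.
\end{proof}

Corollary \ref{cor:liouville} follows from Theorems \ref{thm:linear} and
\ref{thm:main}, since nonconstant $G$-periodic functions exist exactly when
$G\neq\R^d$.

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
If the claim fails, there are solutions $u_n$, points $x_n$ and times
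$t_n\to+\infty$ such that $|u_n(t_n,x_n+y)-u_n(t_n,x_n)|\geq c>0$. Here $\mu$ is
finite, so the functions $u_n(t_n+\cdot,x_n+\cdot)$ are uniformly Lipschitz in
time. A subsequence converges pointwise to a solution $v:\R\times\Z^d\to K$ with
$v(0,y)\neq v(0,0)$. Extend $v$ to be constant in space on each cube
$x+[0,1)^d$, $x\in\Z^d$. This gives a bounded ancient solution which is not
$\Z^d$-periodic, contradicting Theorem \ref{thm:main}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:energy}}\label{app:energy}

Here $c$ may depend on $\mu$, $w$ and the cutoff $\xi$ below, and $\iint$ runs
over all $z\neq0$. Let $\nu$ be the restriction of $\mu$ to $\{|z|>1\}$, and put
\[
\lambda:=1+\nu(\R^d),\qquad
\rho:=\sum_{n\geq0}(2\lambda)^{-n}\,\nu^{*n}*e^{-\sqrt{1+|\cdot|^2}}.
\]
Then $\rho$ is positive, bounded and integrable. It satisfies
$\nu*\rho\leq2\lambda\rho$, $|\nabla\rho|+|\nabla^2\rho|\leq c\rho$, and
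$\rho(x+z)\leq e\rho(x)$ for $|z|\leq1$. Treating $|z|\leq1$ and $|z|>1$
separately, we get
\begin{equation}\label{weight}
|\Lv[\rho]|+\int\frac{(D_z\rho)^2}{\hat\rho}\dd\mu(z)\leq c\rho.
\end{equation}

Let $\|\cdot\|$ be the norm of $L^2(\rho\dd x)$. Put
$W(r,x):=h^{-1}\int_r^{r+h}w(r',x)\dd r'$ and $V:=W^\delta$. The equation gives,
for a.e.\ $r$,
\[
\partial_rW=\frac{w(r+h)-w(r)}h,\qquad
\Lv[W]=-\frac{\beta(w(r+h))-\beta(w(r))}h=-b\,\partial_rW,
\]
with $\Lambda^{-1}\leq b\leq\Lambda$. Let $e(r):=\int\rho\,\Gamma[V]\dd x$.
Since $\Gamma[V]=\Lv[V^2]-2V\Lv[V]$, \eqref{weight} yields
$e\leq c(1+\|\Lv[V]\|)$. By the symmetry of $\mu$,
\begin{align*}
-\int\rho\,\partial_rV\,\Lv[V]\dd x
&=\frac12\iint D_z(\rho\,\partial_rV)\,D_zV\\
&=\frac14e'+\frac14\iint\widehat{\partial_rV}\,D_z\rho\,D_zV
\leq\frac14e'+c\|\partial_rV\|\,e^{1/2},
\end{align*}
where the last step uses the Cauchy--Schwarz inequality and \eqref{weight}.

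Multiply by $\xi^2$, where $\xi\in C_c^\infty(0,\infty)$ and $0\leq\xi\leq1$.
Integrate in $r$, integrate the term $\xi^2e'$ by parts, and let $\delta\to0$.
With $N(r):=\|\partial_rW(r,\cdot)\|$ we obtain
\[
\Lambda^{-1}\int\xi^2N^2\dd r
\leq c\int\xi(1+N)\dd r+c\int\xi^2N(1+N)^{1/2}\dd r.
\]
By Young's inequality, $\int\xi^2N^2\dd r\leq c$ uniformly in $h$. Letting
$h\to0$ completes the proof. \qed

\section{Proof of Proposition \ref{prop:counter}}\label{app:counter}

(a) Let $S:=(1+2^{-x}e^{-t})^{-1}$ and $u:=\log(1+S)$. Then $\varphi(u)=S$ and
\[
\partial_tu=\frac{S(1-S)}{1+S}=S(t,x+1)-S(t,x).
\]
Logistic waves of this kind appear in \cite{HP}.

\medskip
(b) The idea is that the position of the process reveals how long it has run.
Let $|x|_*$ be the least number of terms $\pm2^j$, $j\geq0$, with sum $x$, and
let $\theta(x):=|x|_*^2$. Start $X$ at $0$. We claim that, for some constants
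$0<c_1\leq c_2$, almost surely
\begin{equation}\label{clock}
c_1s\leq\theta(X_s)\leq c_2s\quad\text{for all large }s.
\end{equation}

Let $n$ be a large integer and $k:=\lfloor\sqrt n\rfloor$. Write
$X_n=\sum_j2^{j-1}N_j$, where the independent variables $N_j$ are the signed
numbers of jumps of size $2^{j-1}$. For $j\leq k$, each parity of $N_j$ has
probability at most $(1+e^{-2})/2<0.6$. Given $N_1,\dots,N_{j-1}$, the residue
of $X_n$ modulo $2^j$ determines this parity. So each residue modulo $2^k$ has
probability at most $0.6^k$. The integers with $|x|_*\leq ck$ occupy at most
$\binom{2k+\lfloor ck\rfloor}{\lfloor ck\rfloor}$ residues, and this is at most
$1.5^k$ if $c$ is small. Hence $\PP(|X_n|_*\leq ck)\leq0.9^k$.

For the upper bound, the number of jumps with $j>k$ is Poisson with mean at most
$k+2$. Outside an event of probability $O(e^{-c'k})$, there are at most $4k$ of
them and at most $2n$ jumps in all. The jumps with $j\leq k$ then add up to an
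integer of modulus at most $n2^k$, so $|X_n|_*\leq5k+\log_2n+1$. Finally, for
large $n$ there are a.s.\ at most $n^{1/4}$ jumps during $[n,n+1]$. The
Borel--Cantelli lemma gives \eqref{clock}.

Let $b(r,x):=4c_2/c_1$ if $\theta(x)\geq2c_2r$, and $b(r,x):=1$ otherwise. Let
$Z$ be the Markov chain with generator $b(r,\cdot)\Lv$ at time $r$; it is a time
change of $X$. Define
\[
f(r,x):=\PP\big(\theta(Z_{r'})\geq2c_2r'\text{ for all large }r'
\,\big|\,Z_r=x\big).
\]
By the Markov property, $f$ is Lipschitz in $r$ and $\partial_rf+b\Lv[f]=0$
a.e.

By \eqref{clock}, with probability tending to $1$ as $r\to\infty$ we have
$\theta(X_s)<2c_2(r+s)$ for all $s\geq0$. On this event the chain started from
$(r,0)$ keeps the speed $1$ forever. So $f(r,0)\to0$.

Similarly, with probability tending to $1$ as $s_0\to\infty$,
\[
\theta(X_{s_0+s})\geq c_1(s_0+s)\geq2c_2\Big(1+\frac{c_1s}{4c_2}\Big)
\quad\text{for all }s\geq0.
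\]
On this event the chain started from $(1,X_{s_0})$ keeps the speed $4c_2/c_1$
forever. So $\E f(1,X_{s_0})\to1$.

Thus $f$ is not constant, and we take $v(t,x):=f(-t,x)$ and $a(t,x):=b(-t,x)$.
\qed

\begin{thebibliography}{99}

\bibitem{ADEJ18} N. Alibaud, F. del Teso, J. Endal and E. R. Jakobsen.
Characterization of nonlocal diffusion operators satisfying the Liouville
theorem. Irrational numbers and subgroups of $\R^d$. arXiv:1807.01843.

\bibitem{ADEJ20} N. Alibaud, F. del Teso, J. Endal and E. R. Jakobsen.
The Liouville theorem and linear operators satisfying the maximum principle.
\emph{J. Math. Pures Appl.} 142 (2020).

\bibitem{AC} I. Athanasopoulos and L. A. Caffarelli. Continuity of the
temperature in boundary heat control problems. \emph{Adv. Math.} 224 (2010).

\bibitem{Bar} A. R. Barron. Entropy and the central limit theorem.
\emph{Ann. Probab.} 14 (1986).

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin.
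Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43 (2015).

\bibitem{BS} D. Berger and R. L. Schilling. On the Liouville and strong
Liouville properties for a class of non-local operators.
\emph{Math. Scand.} 128 (2022).

\bibitem{CS} L. Caffarelli and L. Silvestre. The Evans--Krylov theorem for
nonlocal fully nonlinear equations. \emph{Ann. of Math.} 174 (2011).

\bibitem{CD} G. Choquet and J. Deny. Sur l'\'equation de convolution
$\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250 (1960).

\bibitem{Daf} C. M. Dafermos. \emph{Hyperbolic Conservation Laws in Continuum
Physics}. Springer.

\bibitem{PQR} A. de Pablo, F. Quir\'os and A. Rodr\'iguez. Nonlocal filtration
equations with rough kernels. arXiv:1509.09143.

\bibitem{DEJ} F. del Teso, J. Endal and E. R. Jakobsen. Uniqueness and
properties of distributional solutions of nonlocal equations of porous medium
type. \emph{Adv. Math.} 305 (2017).

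\bibitem{GK} T. Grzywny and M. Kwa\'snicki. Liouville's theorems for L\'evy
operators. arXiv:2301.08540.

\bibitem{HP} G. M. Henkin and V. M. Polterovich. Schumpeterian dynamics as a
non-linear wave theory. \emph{J. Math. Econom.} 20 (1991).

\bibitem{KL} S. Killick and D. Lee. A Liouville theorem for L\'evy operators on
nilpotent and compact Lie groups. arXiv:2611.19392.

\bibitem{KLP} K. Kim, H.-S. Lee and H. Prasad. Local H\"older regularity for
nonlocal porous media and fast diffusion equations with general kernel.
arXiv:2504.15735.

\bibitem{Kru} S. N. Kruzhkov. First order quasilinear equations in several
independent variables. \emph{Mat. Sb.} 81 (1970).

\bibitem{Li} Z. Li. Continuity of solutions to nonlocal nonlinear diffusion
equations. arXiv:2611.11235.

\bibitem{Sat} K. Sato. \emph{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press, 1999.

\end{thebibliography}

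\end{document}
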